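# Sharp criteria for diffusivity of random walks among dynamical traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a symmetric random walk on $\mathbb Z^d$ whose jump rate $a(t,x)\in[0,1]$ is a stationary ergodic field that may vanish. If the first holding time has finite mean, we prove a non-degenerate quenched invariance principle, with no ellipticity, independence or mixing assumption. For independent sites and $d\ge3$ this condition is also necessary. In $d=1,2$ the threshold is different. For birth-and-death environments with power-law tails we find the phase boundary and the subdiffusive scale in every dimension, and the scaling limit in large parts of the subdiffusive phase. We also answer a question of Biskup and Pan on one-dimensional dynamical conductances.

## 1. Introduction

### The model

Let $(\Omega,\mathbb P)$ carry a jointly measurable, measure-preserving, ergodic action $(\theta_{t,x})$ of $\mathbb R\times\mathbb Z^d$. Fix a measurable $a:\Omega\to[0,1]$ and put
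$$a(t,x)=a\circ\theta_{t,x},\qquad A_t=\int_0^ta(s,0)\,ds .$$
We assume throughout that $A_\infty=\infty$ a.s.

Given $\omega\in\Omega$, each site $x$ *rings* according to an independent Poisson process of intensity $a(t,x)\,dt$. Let $S$ be an independent random walk from $0$ whose step law $\pi$ is symmetric, with support generating $\mathbb Z^d$. Set $\tau_0=0$, let $\tau_{i+1}$ be the first ring at $S_i$ after $\tau_i$, and define
$$N_t=\max\{i:\tau_i\le t\},\qquad X_t=S_{N_t},\qquad \bar\omega_t=\theta_{t,X_t}\omega .$$
We write $P^\omega$ for the quenched law and keep $\mathbb P,\mathbb E$ for the annealed law. The *quenched invariance principle* (QIP) holds if, for a.e. $\omega$, the process $n^{-1/2}X_{n\cdot}$ converges under $P^\omega$ to a non-degenerate Brownian motion. Finally, put
$$W=\tau_1,\qquad m(t)=\mathbb E[W\wedge t]=\int_0^t\mathbb Ee^{-A_s}ds,\qquad T=\inf\{t:A_t\ge1\}.$$

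### Previous results

Static i.i.d. rates give Bouchaud's trap model. For heavy tails its scaling limit is the FIN diffusion in $d=1$ [FIN, BC2] and the fractional kinetics process in $d\ge2$ [BC1]. For dynamical rates, the best results I know of are the following.

* Fontes, Gomes and Pinheiro [FGP] take $a(t,x)=\varphi(\xi_t(x))$, with $\varphi$ non-increasing and $\xi(x)$ independent birth-and-death chains. They prove a central limit theorem for "strongly ergodic" chains, meaning that the return time to $0$ has a second moment. They expect forms of subdiffusivity when ergodicity or strong ergodicity fails.
* Fontes and Gomes [FG] prove subdiffusivity for a null recurrent environment in $d\ge5$. This does not cover ergodic, heavy-tailed environments.
* The theorem of Deuschel, Guo and Ramírez [DGR] on balanced walks gives the QIP in our setting, for finitely supported $\pi$, if $\mathbb E[a^{-d}]<\infty$.
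* In $d=1$, $X$ is dual to the walk among dynamical conductances. Biskup [Bi] proved the QIP for that walk when $\mathbb E[1/a]<\infty$. Biskup and Pan [BP] proved it when $\mathbb ET^{3+\varepsilon}<\infty$. For dynamical percolation they need more than four moments of the ON and OFF times. They give a subdiffusive example and leave open which moments are critical.

### New results

**Theorem 1 (arbitrary ergodic environments).** *The limit $v=\lim_{t\to\infty}\mathbb EN_t/t$ exists, and*
$$\mathbb EN_t\ge\frac{(t-m(t))^2}{8\,t\,m(t)}\quad(t>0),\qquad v\ge\frac1{8\,\mathbb EW}.$$
*Moreover $\mathbb EW\le\min\{\mathbb E[1/a],\,7\,\mathbb ET\}$. Whenever $v>0$:*

*(a) $N_t/t\to v$ a.s. If $\pi$ has a finite covariance matrix $\Sigma$, the QIP holds with covariance $v\Sigma$.*

*(b) The process $\bar\omega_t$ has an ergodic invariant law equivalent to $\mathbb P$, and the law of $\bar\omega_t$ converges to it in total variation.*

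The first moment is optimal in every dimension: a static i.i.d. environment has $T=1/a$, and $v=0$ if $\mathbb ET=\infty$. Part (b) addresses a question in Section 5 of the arXiv version of [FGP], where absolute continuity requires $\inf\varphi>0$ and deterministic times are left open.

In the remaining theorems **$S$ is simple random walk**, so $\mathbb E|X_t|^2=\mathbb EN_t$. Let $R(n)=\mathbb E|\{S_0,\dots,S_{n-1}\}|$, extended linearly between integers. It has order $\sqrt n$, $n/\log n$ and $n$ for $d=1$, $d=2$ and $d\ge3$ respectively.

Call a site process *regenerative* if it is the stationary version of a concatenation of i.i.d. cycles of finite mean length, each consisting of two parts:

* an *excursion* of length $\zeta$, during which $a$ is arbitrary;
* then an *active period* of positive length, during which $a\ge a_*$ for a constant $a_*>0$.

**Theorem 2 (independent sites).** *Suppose the processes $a(\cdot,x)$ are i.i.d.*

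*(a) If $d\ge3$, then $\mathbb E|X_t|^2\asymp t/m(t)$ as $t\to\infty$. In particular the QIP holds if and only if $\mathbb EW<\infty$.*

*(b) Let $d\ge1$ and let the site processes be regenerative. If $\mathbb E[\zeta R(\zeta)]<\infty$, then $v>0$. If $a=0$ during excursions, the converse holds too.*

Next let $a(t,x)=\varphi(\xi_t(x))$, where the $\xi(x)$ are i.i.d. stationary birth-and-death chains on $\{0,1,\dots\}$. Assume that the birth rates $p_k$ and death rates $q_k$ are bounded away from $0$ and $\infty$, and that the invariant law $\nu$ and the function $\varphi$ satisfy
$$\nu_k\asymp(1+k)^{-1-\beta},\qquad \varphi(k)\asymp(1+k)^{-\kappa},\qquad\beta,\kappa>0 .$$
This environment is regenerative, with $\zeta$ the length of an excursion from $0$. Strong ergodicity in the sense of [FGP] means $\beta>2$.

Call the parameters *frozen* if $d\ge2$ and $\kappa<2$, or if $d=1$ and $\kappa+\beta<2$. Put
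$$M=R(n)^{1/\beta},\qquad b_n=\begin{cases}nM^{\kappa-\beta}&\text{if frozen},\\ M^2&\text{otherwise}.\end{cases}$$

**Theorem 3 (phase diagram).**

*(a) $v>0$ if and only if $\beta>\min\{\kappa,d,2\}$.*

*Now let $\beta<\min\{\kappa,d,2\}$.*

*(b) Both $\tau_n/b_n$ and $b_n/\tau_n$ are tight.*

*(c) Suppose the parameters are frozen, $\nu_k\sim c_1k^{-1-\beta}$ and $\varphi(k)\sim c_2k^{-\kappa}$. Then $n^{-1/2}X_{b_n\cdot}$ converges in annealed law to a positive multiple of the FIN diffusion ($d=1$) or of fractional kinetics ($d\ge2$), with index $\beta/\kappa$.*

*(d) Suppose $d\ge2$, $\kappa>2$ and $\mathbb P(\zeta>t)\sim c_3t^{-1-\beta/2}$. Then $n^{-1/2}X_{b_n\cdot}$ converges in annealed law to a positive multiple of fractional kinetics with index $\alpha=\beta/2$. Moreover the walk ages: for $h>0$,*
$$\lim_{t\to\infty}\mathbb P(N_{(1+h)t}=N_t)=\mathbb P\big(\mathrm{Beta}(\alpha,1-\alpha)\le 1/(1+h)\big).$$

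Fractional kinetics of index $\alpha$ is Brownian motion time-changed by the inverse of an independent $\alpha$-stable subordinator. All hypotheses on the chain hold when $p_k=1-q_k=\frac12-\frac{1+\beta}{4k}+O(k^{-2})$; the tail of $\zeta$ then follows from [Al, Theorem 2.1]. By (b), the order of $N_t$ in the subdiffusive phase is as follows.

| | frozen | not frozen |
|---|---|---|
| $d=1$ | $t^{2\beta/(\kappa+\beta)}$ | $t^{\beta}$ |
| $d=2$ | $t^{\beta/\kappa}(\log t)^{1-\beta/\kappa}$ | $t^{\beta/2}\log t$ |
| $d\ge3$ | $t^{\beta/\kappa}$ | $t^{\beta/2}$ |

Finally, let $d=1$ and return to an arbitrary ergodic environment. Let $Y$ be the walk that crosses the edge $\{x,x+1\}$ in either direction at rate $a(t,x)/2$.

**Theorem 4 (dynamical conductances).** *If $v>0$, then $Y$ satisfies the QIP with variance $v$. If $v=0$, then $\mathbb EY_t^2=o(t)$. In particular:*

*(a) The QIP holds whenever $\mathbb ET<\infty$.*

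*(b) For dynamical percolation with independent edges and i.i.d. (OFF, ON) cycles of finite mean, the QIP holds if and only if the OFF time $\zeta$ satisfies $\mathbb E\zeta^{3/2}<\infty$.*

**Scope.** We treat bounded rates and symmetric steps, whereas [FGP] allows asymmetric steps and [Bi, DGR] allow unbounded rates. We do not identify the subdiffusive limit process on the phase boundary, for $d=1$ with $\kappa+\beta\ge2$, or for $d\ge2$ with $\kappa=2$.

Below, $c$ and $C$ are positive constants that may change from line to line.

## 2. Proof of Theorem 1

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $a_t=a(t,0)$. For $\lambda\in(0,1]$ let
$$\Lambda F=F-\lambda\sum_z\pi(z)\,F\circ\theta_{0,z}.$$
Since $\pi$ is symmetric, $\Lambda$ is self-adjoint and $0\le\Lambda\le2$.

For bounded $h:\Omega\to\mathbb R$ define
$$\rho_t=\sum_y(h\circ\theta_{0,y})\,E_y^\omega[\lambda^{N_t};X_t=0],\qquad J_t=\int_0^ta_s\rho_s\,ds,$$
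where the subscript $y$ is the starting point. As $a\le1$, we have $|\rho_t|\le e^t\sup|h|$. Shifting the $y$-th term by $-y$ gives, for bounded $F$,
$$\mathbb E[\rho_t\,F\circ\theta_{t,0}]=\mathbb E[h(\omega)\lambda^{N_t}F(\bar\omega_t)].\tag{1}$$
Kolmogorov's forward equation reads
$$\rho_t=h-\Lambda J_t.\tag{2}$$
Multiply by $\dot J_t=a_t\rho_t$, integrate, and use self-adjointness:
$$\int_0^t\mathbb E[a_s\rho_s^2]\,ds+\tfrac12\langle J_t,\Lambda J_t\rangle=\langle h,J_t\rangle.\tag{3}$$
This is a form of the duality estimate of Pierre and Schmitt [PS]. A related bound in $d=1$ is [Bi, Proposition 5.1]. It gives no direct control of $\rho$ where $a$ vanishes. The test function $r$ below supplies that control with the optimal moment.

### Step 1: the lower bound

Take $h=\lambda=1$. By (1), $\mathbb E\rho_t=1$ and $\mathbb EJ_t=\mathbb EN_t$. Also $\|\rho_t-1\|^2=\|\Lambda J_t\|^2\le2\langle J_t,\Lambda J_t\rangle$. Hence
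$$\int_0^t\mathbb E[a_s\rho_s^2]\,ds+\tfrac14\|\rho_t-1\|^2\le\mathbb EN_t\le t.\tag{4}$$

Let $r_t=\int_0^te^{-(A_t-A_s)}ds$. Then $\dot r=1-ar$, and $\mathbb Er_t=m(t)$ by stationarity. Integrating $(r^2)'=2r-2ar^2$ gives
$$\|r_t\|^2+2\int_0^t\mathbb E[a_sr_s^2]\,ds=2\int_0^tm(s)\,ds\le2t\,m(t).\tag{5}$$
By (2), $\dot\rho\ge-a\rho$, so $(\rho r)'\ge\rho-2a\rho r$. Integrate and take expectations:
$$t-m(t)\le\langle\rho_t-1,r_t\rangle+2\int_0^t\mathbb E[a_s\rho_sr_s]\,ds .$$
By Cauchy–Schwarz, (4) and (5), the right side is at most $2\sqrt{\mathbb EN_t}\sqrt{2t\,m(t)}$. This is the stated bound on $\mathbb EN_t$. It implies $\liminf\mathbb EN_t/t\ge1/(8\,\mathbb EW)$.

We next bound $\mathbb EW$. Cauchy–Schwarz and (5) give
$$\Big(\int_0^tm\Big)^2\le t\,\mathbb E[1/a]\int_0^t\mathbb E[a_sr_s^2]\,ds\le t\,\mathbb E[1/a]\int_0^tm ,$$
so $\mathbb EW\le\mathbb E[1/a]$.

If $A_{2kt}<k$, then $A$ increases by less than $1$ on at least $k$ of the $2k$ consecutive intervals of length $t$. By Markov's inequality, $\mathbb P(A_{2kt}<k)\le2\,\mathbb P(T>t)$. So $A$ reaches level $k$ in mean time at most $4k\,\mathbb ET$. Now $W$ is the time at which $A$ reaches an independent standard exponential level $\mathcal E$. Therefore $\mathbb EW\le4\,\mathbb E\lceil\mathcal E\rceil\,\mathbb ET\le7\,\mathbb ET$.

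### Step 2: an invariant density

Keep $\lambda=1$. By (1), $\mathcal P_th:=\rho_t\circ\theta_{-t,0}$ is the density of $\bar\omega_t$ when $\bar\omega_0$ has density $h$. Thus $(\mathcal P_t)$ extends to a positive, integral-preserving contraction semigroup on $L^1$.

If $\mathbb EN_t/t\to0$, there is nothing left to prove. Otherwise choose $t_k\to\infty$ with $\mathbb EN_{t_k}\ge ct_k$, and put $f_k=t_k^{-1}\int_0^{t_k}\mathcal P_s1\,ds$. By (1), (4) and convexity,
$$\mathbb Ef_k=1,\qquad\mathbb E[af_k]\ge c,\qquad\mathbb E[af_k^2]\le1,\qquad\|\mathcal P_sf_k-f_k\|_1\to0 .$$
By Komlós's theorem [Ko], an $L^1$-bounded sequence has a subsequence whose Cesàro means converge a.s. Such means retain all four properties, so we may assume $f_k\to f$ a.s.

Fatou's lemma gives $\mathbb Ef\le1$ and $\mathbb E[af^2]\le1$. The sequence $af_k$ is bounded in $L^2$, so $\mathbb E[af]\ge c$. Since $f_k\wedge f\to f$ in $L^1$,
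$$\mathcal P_sf=\lim\mathcal P_s(f_k\wedge f)\le\lim\mathcal P_sf_k=f,$$
with limits in probability. Both sides have the same integral, so $\mathcal P_sf=f$. We normalize so that $\mathbb Ef=1$.

### Step 3: equivalence and ergodicity

We adapt Kozlov's standard argument. Call $G\subset\Omega$ *closed* if, for every $t$, a.s. $\omega\in G$ implies $\bar\omega_t\in G$.

Let $G$ be closed. The walk stays put with positive probability, so $1_G\le1_G\circ\theta_{t,0}$ a.s. Equality follows by stationarity. If $\pi(z)>0$ and $A_t>0$, then $P^\omega(X_t=z)>0$. Hence a.s.
$$1_G1_{\{A_t>0\}}\le1_G\circ\theta_{t,z}=1_G\circ\theta_{0,z}.$$
Letting $t\to\infty$ shows that $G$ is a.s. invariant under every shift. So $\mathbb P(G)\in\{0,1\}$.

The set $\{f>0\}$ is closed, so $f>0$ a.s. Invariant sets of the stationary process with law $f\,\mathbb P$ are then closed, so this process is ergodic. By Birkhoff's theorem,
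$$\frac1t\int_0^ta(\bar\omega_s)\,ds\to v:=\mathbb E[af]>0\quad\text{a.s. and in mean.}$$
The martingale $N_t-\int_0^ta(\bar\omega_s)\,ds$ has predictable variation at most $t$. Thus $N_t/t\to v$ a.s. and $\mathbb EN_t/t\to v$. Under $P^\omega$, $S$ is an ordinary random walk, so Donsker's theorem gives (a).

### Step 4: convergence in total variation

Let $\phi$ be bounded and invariant under spatial shifts. Then $\phi(\bar\omega_t)=\phi\circ\theta_{t,0}$, so $\mathbb E[f\phi]=\mathbb E[f\,\phi\circ\theta_{t,0}]$. Averaging over $t$ and using ergodicity gives
$$\mathbb E[f\phi]=\mathbb E\phi .\tag{6}$$
Every bounded solution of $\Lambda\phi=0$ is spatially invariant, because $2\langle\phi,\Lambda\phi\rangle=\sum_z\pi(z)\|\phi\circ\theta_{0,z}-\phi\|^2$. By (6) and Hahn–Banach, $1-f$ lies in the $L^1$-closure of $\Lambda L^\infty$. To prove $\mathcal P_t1\to f$ in $L^1$, it therefore suffices to prove $\mathcal P_th\to0$ in $L^1$ when $h=\Lambda k$ with $k$ bounded.

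For such $h$, we have $\langle h,J_t\rangle\le\frac12\langle k,\Lambda k\rangle+\frac12\langle J_t,\Lambda J_t\rangle$. So (3) gives $\int_0^\infty\mathbb E[a_s\rho_s^2]\,ds<\infty$. Fix $L$. By (2),
$$\sup_{0\le s\le L}\|\rho_{t+s}-\rho_t\|\le2\int_t^{t+L}\|a_u\rho_u\|\,du\to0 .$$
These two facts imply
$$\mathbb E[A_L(\mathcal P_th)^2]=\int_t^{t+L}\mathbb E[a_u\rho_t^2]\,du\to0 .$$
Since $A_L\uparrow\infty$, it follows that $\mathcal P_th\to0$ in probability. The family is uniformly integrable, because $|\mathcal P_th|\le C\big(Kf+\mathcal P_t(1-Kf)^+\big)$ and $\|(1-Kf)^+\|_1\to0$ as $K\to\infty$. This proves (b). ∎

We record one more consequence of (3).

**Lemma 5.** *For $n\ge2$ and any event $G\subset\{a>0\}$,*
$$\mathbb E\int_0^{\tau_n\wedge t}1_G(\bar\omega_s)\,ds\le e\sqrt{nt\,\mathbb E[a^{-1};G]}.$$

*Proof.* Take $h=1$ and $\lambda=1-1/n$. Then $1_{\{N_s<n\}}\le e\lambda^{N_s}$. By (1), the left side is at most $e\int_0^t\mathbb E[\rho_s\,1_G\circ\theta_{s,0}]\,ds$. By (3) and (1),
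$$\int_0^t\mathbb E[a_s\rho_s^2]\,ds\le\mathbb EJ_t=\mathbb E\sum_{k<N_t}\lambda^k\le n .$$
Apply Cauchy–Schwarz. ∎

## 3. Independent sites: proof of Theorem 2

Put $\gamma_k=\mathbb P(S_1,\dots,S_k\ne0)$, $\mathsf R_n=|\{S_0,\dots,S_{n-1}\}|$ and $g(t)=t/R(t)$. Let $L_n$ be the number of visits to $0$ before step $n$. We use the following classical facts; see [DE, ET] for $d\ge2$.

* **(W1)** $R(n)=\sum_{k<n}\gamma_k$, and $\gamma_k$ is asymptotic to a positive multiple of $k^{-1/2}$, $1/\log k$ or $1$, for $d=1$, $d=2$ or $d\ge3$. In particular $R$ is concave, and $R(x)=x$ on $[0,1]$.
* **(W2)** $\mathsf R_n/R(n)$ converges in law to a strictly positive variable, which equals $1$ if $d\ge2$. Also $\mathbb E\mathsf R_n^2\le2R(n)^2$.
* **(W3)** $L_n/g(n)$ converges in law to a strictly positive variable with unbounded support.

Let $0=n_1<n_2<\cdots$ be the steps at which $S$ discovers a new site, and put $x_k=S_{n_k}$. Let $\Xi_k$ consist of the environment and rings at $x_k$, with time measured from $\tau_{n_k}$. Given $S$, the variables $\tau_{n_k}$ and $\Xi_1,\dots,\Xi_{k-1}$ depend only on the sites $x_1,\dots,x_{k-1}$. By stationarity,
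$$\text{the }\Xi_k\text{ are i.i.d. copies of the process at one site, independent of }S.\tag{7}$$
In particular the first holding times $W_k$ at the sites $x_k$ are i.i.d. copies of $W$.

**Proof of Theorem 2(a).** The lower bound is Theorem 1, since $m(t)=o(t)$.

The number of visits to $x_k$ has mean $1/\gamma_\infty$ and is independent of $\tau_{n_k}$. Therefore
$$\gamma_\infty\,\mathbb EN_t\le\mathbb E\,\#\{k:\tau_{n_k}\le t\}\le\mathbb EK,\qquad K=\min\{k:W_1+\dots+W_k>t\}.$$
By Wald's identity, $m(t)\,\mathbb EK=\mathbb E\sum_{k\le K}(W_k\wedge t)\le2t$. ∎

**Lemma 6 (a test for subdiffusivity).** *Suppose that for some $K>0$,*
$$\sum_{j\ge0}R(2^j)\,\mathbb P\big(A_{2^j}\le Kg(2^j)\big)=\infty .$$
*Then $v=0$.*

*Proof.* Put $t_j=2^j$. Let $P_j$ be the probability that a site rings at most $2Kg(t_j)$ times in $(0,t_j]$. By Markov's inequality given $\omega$, we have $P_j\ge\frac12\mathbb P(A_{t_j}\le Kg(t_j))$. So $\sum_jR(t_j)P_j=\infty$.

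Fix an integer $h\ge1$ and put $u_j=2^{j-h}$ for $j>h$. Let $I_j$ be the set of $k$ such that $u_j/2\le n_k<u_j$ and $S$ visits $x_k$ more than $2Kg(t_j)$ times during the steps $[n_k,n_k+u_j)$. These sets are disjoint and determined by $S$. By (W1) and (W3), for large $j$,
$$\mathbb E|I_j|=\big(R(u_j)-R(u_j/2)\big)\,\mathbb P\big(L_{u_j}>2Kg(t_j)\big)\ge c_hR(t_j).$$
By (W2), $\mathbb E|I_j|^2\le2R(t_j)^2$. So the partial sums of $\sum_jP_j|I_j|$ have diverging means, and their $L^2$ norms are eventually bounded by a constant times their means. By the Paley–Zygmund inequality, the series diverges with positive probability.

Condition on a path $S$ for which it diverges. By (7) and the second Borel–Cantelli lemma, for infinitely many $j$ there is $k\in I_j$ such that $\Xi_k$ has at most $2Kg(t_j)$ rings in $(0,t_j]$. Each visit to $x_k$ uses a different ring, so $\tau_{2u_j}>t_j$ for these $j$.

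Hence $\limsup\tau_n/n\ge2^{h-1}$ with positive probability, for every $h$. By Theorem 1(a) this excludes $v>0$. ∎

Now suppose the site processes are regenerative. Call the excursion in progress at $x_k$ at time $\tau_{n_k}$ its *initial excursion*. Let $H_k$ be its remaining length, with $H_k=0$ if the site is active. By (7), the $H_k$ are i.i.d. and independent of $S$. Their law is
$$\mathbb P(H>s)=c\,\mathbb E(\zeta-s)^+,\tag{8}$$
where $1/c$ is the mean cycle length.

Fix $n$ and $t$. Let $Z$ be the amount of time in $[0,\tau_n\wedge t]$ during which the walker's site is not in its initial excursion. Then
$$\tau_i\wedge t\le\sum_{k\le\mathsf R_i}(H_k\wedge t)+Z\qquad(i\le n).\tag{9}$$

**Lemma 7.** *We have $\mathbb EZ\le Cn+C\,\mathbb E[\zeta\,\Phi(\zeta\wedge t)]$, for a function $\Phi$ that satisfies*
$$\Phi(\ell)\le tR(k)+\ell n(\gamma_k-\gamma_n)\quad(1\le k\le n),\qquad\Phi(\ell)\le4tR(n\ell/t)\tag{10}$$
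*for all $\ell\le t$. Consequently*
$$\mathbb P(\tau_n\ge t)\le Cn/t+C\,\mathbb E\big[\zeta\,R\big(n(\zeta\wedge t)/t\big)\big].\tag{11}$$

*Proof.* Call step $i$ a *return* if $S_i$ was visited earlier. In that case let $j(i)<i$ be the latest earlier visit, and let $D_i=\tau_i-\tau_{j(i)+1}$ be the time since the walker left that site. Define
$$\Phi(\ell)=\mathbb E\sum_{\text{returns }i<n}1_{\{\tau_i<t\}}\,(\ell\wedge D_i).$$

*The bound on $Z$.* Time spent in active periods is at most $a_*^{-1}\int_0^{\tau_n}a(s,X_s)\,ds$, which has mean $n/a_*$.

Charge the full length of each non-initial excursion met by the walker to the first holding interval $[\tau_i,\tau_{i+1})$ that meets it. Only steps $i<n$ with $\tau_i<t$ matter. An excursion charged to step $i$ is of one of two types:

1. it begins in $(\tau_i,\tau_{i+1})$;
2. it contains $\tau_i$. Then $i$ is a return, and the excursion began in $[\tau_i-D_i,\tau_i]$, since otherwise it would have been met before.

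Let $\mathcal G_i$ be generated by $S$ and, at each site visited before step $i$, by all cycles (with their rings) that begin before the latest departure from that site. Then $\tau_0,\dots,\tau_i$ are $\mathcal G_i$-measurable. Given $\mathcal G_i$, the sites are independent, the later cycles at visited sites are i.i.d., and unvisited sites have their stationary law. This follows by induction, because each step reads the cycles of one site in order, up to a stopping index.

For type 1, consider the cycles at $S_i$ that begin after $\tau_i$. Only those up to and including the first one containing a ring can be charged. Each contains a ring with a fixed probability $q>0$. By Wald's identity, the conditional mean charge is at most $\mathbb E\zeta/q$.

For type 2, the starting times of the unread cycles form a renewal process. It has on average at most $C(1+u)$ points in any interval of length $u$. Each cycle is independent of its own starting time, and a type 2 excursion of length $\ell$ must start within $\ell\wedge D_i$ of $\tau_i$. So the conditional mean charge is at most
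$$C\int\ell\,(1+\ell\wedge D_i)\,\mathbb P(\zeta\in d\ell).$$
Summing over $i$, and using $D_i\le t$, proves the bound on $\mathbb EZ$.

*Proof of (10).* First consider returns with $i-j(i)\le k$, and write
$$D_i=\sum_{j(i)<u<i}(\tau_{u+1}-\tau_u).$$
For fixed $u$, the returns whose sums contain $u$ occur at distinct sites, all among $S_{u+1},\dots,S_{u+k}$. So these returns contribute at most
$$\mathbb E\sum_u(\tau_{u+1}\wedge t-\tau_u\wedge t)\,\big|\{S_{u+1},\dots,S_{u+k}\}\big|\le tR(k).$$
Here we used that $\tau_u$ and $\tau_{u+1}$ are independent of the increments of $S$ after step $u$.

By time reversal of $S$, a step $i\in(k,n)$ is a return with $i-j(i)>k$ with probability $\gamma_k-\gamma_i\le\gamma_k-\gamma_n$. Each such return contributes at most $\ell$. This proves the first bound in (10).

For the second, put $x=n\ell/t$. If $x\le1$, use $\Phi(\ell)\le n\ell=tR(x)$. Otherwise take $k=\lceil x\rceil$, and use $\ell n\gamma_k\le tk\gamma_k\le tR(k)\le2tR(x)$.

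*Proof of (11).* By (8) and concavity of $R$, the sum in (9) with $i=n$ has mean
$$R(n)\,\mathbb E[H\wedge t]\le CR(n)\,\mathbb E[\zeta(\zeta\wedge t)]\le Ct\,\mathbb E\big[\zeta R\big(n(\zeta\wedge t)/t\big)\big].$$
Combine this with the bound on $\mathbb EZ$ and apply Markov's inequality. ∎

**Proof of Theorem 2(b).** Suppose $\mathbb E[\zeta R(\zeta)]<\infty$. By (11),
$$\mathbb P(\tau_n\ge Kn)\le C/K+C\,\mathbb E[\zeta R(\zeta/K)].$$
By dominated convergence this is below $1/2$ for large $K$, uniformly in $n$. Hence $\mathbb EN_{Kn}\ge n/2$, and $v>0$.

Conversely, suppose $a=0$ during excursions and $\mathbb E[\zeta R(\zeta)]=\infty$. By (8), $\mathbb P(A_t=0)\ge c\,\mathbb E(\zeta-t)^+$. For $\zeta\ge2$ we have $\sum_jR(2^j)(\zeta-2^j)^+\ge c\,\zeta R(\zeta)$. Lemma 6 gives $v=0$. ∎

## 4. Birth-and-death environments: proof of Theorem 3

### Estimates for one chain

Here $H$ is the hitting time of $0$. The mean passage time from $k$ to $k-1$ is $\nu([k,\infty))/(\nu_kq_k)\le Ck$. Thus
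$$\mathbb E[H\mid\xi_0=k]\le Ck^2.\tag{12}$$
If $\beta<2$, put $\alpha=\beta/2$. Then $\mathbb P(H>t)\le\sum_k\nu_k\min\{1,Ck^2/t\}$, and together with (8) this gives
$$\mathbb P(H>t)+\mathbb E[\zeta;\zeta>t]\le Ct^{-\alpha}.\tag{13}$$

For all $\beta>0$ and $u\ge2$ we claim
$$\mathbb P\Big(\sup_{s\le t}|\xi_s-\xi_0|\ge u\Big)\le Ct\,u^{-2-\beta}.\tag{14}$$
Put $w=\lfloor u/2\rfloor$. On this event the chain crosses some interval $[jw,(j+1)w]$ with $j\ge1$. An upcrossing starts with a jump from $jw$ to $jw+1$, after which the chain hits $(j+1)w$ before $jw$. By the gambler's ruin formula, the expected number of such jumps in $[0,t]$ is
$$t\Big(\sum_{k=jw}^{(j+1)w-1}\frac1{\nu_kp_k}\Big)^{-1}\le Ct\,(jw)^{-1-\beta}/w .$$
Downcrossings have the same probability by reversibility. Summing over $j$ gives (14).

Since $\nu([2u,\infty))\ge cu^{-\beta}$, it follows that for a small constant $c_0>0$,
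$$\mathbb P\big(\xi_s\ge u\text{ for all }0\le s\le c_0u^2\big)\ge cu^{-\beta}\qquad(u\ge2).\tag{15}$$

### Proof of (a)

If $\beta>\kappa$, then $\mathbb E[1/a]<\infty$ and Theorem 1 applies.

If $\beta>\min\{d,2\}$, put $s=\min\{d,2\}/2$. By (12) and Jensen's inequality, $\mathbb EH^s\le C\sum_k\nu_kk^{2s}<\infty$. By (8), $\mathbb E\zeta^{1+s}<\infty$, so Theorem 2(b) applies.

Suppose $\beta\le\min\{\kappa,d,2\}$. For large $t$ take $u=\max\{\sqrt{t/c_0},\,R(t)^{1/\kappa}\}$. On the event in (15), $A_t\le Ctu^{-\kappa}\le Cg(t)$. Hence
$$R(t)\,\mathbb P\big(A_t\le Cg(t)\big)\ge c\min\{R(t)t^{-\beta/2},\,R(t)^{1-\beta/\kappa}\}\ge c/\log t .$$
Lemma 6 gives $v=0$. ∎

### Proof of (b)

Note that $nM^{\kappa-\beta}=g(n)M^\kappa$ and $b_n\asymp\min\{M^2,g(n)M^\kappa\}$. Also $n=o(M^2)$, and in the frozen case $b_n=o(M^2)$.

*Lower bound.* Put $u=\varepsilon M$. Let $k^*$ be the first $k$ for which the chain in $\Xi_k$ satisfies the event in (15). By (7), $k^*$ is independent of $S$ and has mean at most $C\varepsilon^\beta R(n)$. Put
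$$s=\min\{c_0u^2,\ \varepsilon^2g(n)u^\kappa\}\ge c_\varepsilon b_n .$$
Each of the following events has probability tending to $1$ as $n\to\infty$ and then $\varepsilon\to0$.

* The site $x_{k^*}$ is discovered before step $n/2$, by (W2).
* It is visited at least $\varepsilon g(n)$ times in the $\lfloor n/2\rfloor$ steps starting at its discovery, by (W3).
* It rings fewer than $\varepsilon g(n)$ times within time $s$ of its discovery, since the mean number of these rings is at most $C\varepsilon^2g(n)$.

On their intersection, $\tau_n>s$.

*Upper bound, not frozen.* Fix $\vartheta\in(\alpha,1)$, taking $\vartheta=1/2$ if $d=1$. By (W1) and (13),
$$R(xn)\le Cx^\vartheta R(n)\quad(0\le x\le1),\qquad\mathbb E[\zeta(\zeta\wedge s)^\vartheta]\le Cs^{\vartheta-\alpha}.\tag{16}$$
So (11) gives $\mathbb P(\tau_n\ge t)\le Cn/t+CR(n)t^{-\alpha}$. For $t=KM^2$ this is $o(1)+CK^{-\alpha}$.

*Upper bound, frozen.* Put $t=Kb_n$. Since $S$ is independent of the environment and $t=o(M^2)$, (14) and a union bound give
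$$\max_{i<n}\ \sup_{s\le t}|\xi_s(S_i)-\xi_0(S_i)|=o_{\mathbb P}(M).\tag{17}$$
Let $U(L)$ be the time in $[0,\tau_n\wedge t]$ during which the chain at the walker's site is at most $LM$. Since $\kappa>\beta$, Lemma 5 gives, for fixed $L>0$ and large $n$,
$$\mathbb EU(L)\le C\sqrt{nt(LM)^{\kappa-\beta}}=C\sqrt{KL^{\kappa-\beta}}\;b_n.\tag{18}$$
By (17) and the tail of $\nu$, the chains at $S_0,\dots,S_{n-1}$ stay below $LM$ until time $t$, except with probability $CL^{-\beta}+o(1)$. Therefore
$$\limsup_n\mathbb P(\tau_n\ge Kb_n)\le CL^{-\beta}+C\sqrt{L^{\kappa-\beta}/K}.$$
Let $K\to\infty$ and then $L\to\infty$. ∎

### Proof of (c) and (d)

In each case we construct a simpler clock $\tau^\circ$ such that
$$\max_{i\le n}|\tau_i-\tau_i^\circ|=o_{\mathbb P}(b_n).\tag{19}$$
By (b), it suffices to prove this on the event $\{\tau_n<t\}$, where $t=Kb_n$ with $K\ge1$ fixed. We may also apply (19) with $Ln$ in place of $n$. By (b), for large $L$ this covers any fixed rescaled time interval with probability close to $1$.

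**Part (c).** The variables $e_i=\int_{\tau_i}^{\tau_{i+1}}a(s,S_i)\,ds$ are i.i.d. standard exponentials, independent of $(\omega,S)$. Put
$$\tau_i^\circ=\sum_{j<i}e_j/a(0,S_j).$$
This is the clock of a static Bouchaud walk $X^\circ$ with the same path $S$. Its depths $1/a(0,x)$ are i.i.d., at least $1$, and have tail asymptotic to $cu^{-\beta/\kappa}$.

Fix $\varepsilon>0$. By (17) and the asymptotics of $\varphi$, the ratio $a(s,x)/a(0,x)$ tends to $1$ in probability, uniformly over $s\le t$ and visited sites with $\xi_0(x)>\varepsilon M$. The holding times at these sites therefore differ between the two clocks by $o_{\mathbb P}(b_n)$ in total.

By (17), with probability tending to $1$ the other sites contribute at most $U(2\varepsilon)$ to $\tau_n$. Their contribution to $\tau_n^\circ$ has mean at most $C\varepsilon^{\kappa-\beta}b_n$. Using (18) and letting $\varepsilon\to0$ proves (19).

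It follows that $X_s=X^\circ_{s'}$ with $|s-s'|=o_{\mathbb P}(b_n)$, uniformly over $s<\tau_n$. For such depths, $n^{-1/2}X^\circ_{b_n\cdot}$ converges to the continuous process named in (c). This is [BC1, Theorem 1.1] for $d\ge2$, and [FIN], [BC2, Section 3] for $d=1$. So $X$ has the same limit.

**Part (d).** Put $\tau_i^\circ=\sum_{k\le\mathsf R_i}H_k$. By (9), and since $\tau_i\ge\sum_{k\le\mathsf R_i}W_k$, on $\{\tau_n<t\}$ we have
$$-\sum_{k\le\mathsf R_n}(H_k-W_k)^+\le\tau_i-\tau_i^\circ\le Z\qquad(i\le n).\tag{20}$$
Note that $R(n)\le t^\alpha$ and $n=o(t)$.

We bound the right side by Lemma 7. By (10) and (16),
$$\mathbb E[\zeta\,\Phi(\zeta\wedge t);\zeta\le\varepsilon t]\le C\varepsilon^{\vartheta-\alpha}t .$$
As $d\ge2$, the sequence $\gamma_k$ is slowly varying and $R(n)\sim n\gamma_n$. Taking $k=\lceil\delta n\rceil$ in (10) and letting $\delta\to0$ gives $\sup_{\ell\le t}\Phi(\ell)=o(tR(n))$. By (13), the contribution of $\{\zeta>\varepsilon t\}$ is therefore $o(t)$. Hence $\mathbb EZ=o(t)$.

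For the left side of (20), it suffices to show $\mathbb E[(H-W)^+\wedge t]=o(t^{1-\alpha})$. Let $u=\lceil\varepsilon\sqrt t\rceil$ and let $H'$ be the hitting time of $[0,u]$. Then
$$(H-W)^+\wedge t\le(H-H')+t\,1_{\{W<H'\}}.$$
By (12), $\mathbb E(H-H')\le C\sum_k\nu_k(k\wedge u)^2\le Cu^{2-\beta}$. If $W<H'$, then either $H>Lt$, or the site rings during $[0,Lt]$ while its chain is above $u$. So
$$\mathbb P(W<H')\le C(Lt)^{-\alpha}+CLt\,u^{-\kappa-\beta}.$$
The last term is $o(t^{-\alpha})$ because $\kappa>2$. Letting $t\to\infty$, then $\varepsilon\to0$ and $L\to\infty$, proves the claim and hence (19).

The $H_k$ are i.i.d. and independent of $S$, and $\mathbb P(H>s)\sim cs^{-\alpha}$ by (8). Also $\mathsf R_{\lfloor ns\rfloor}/R(n)\to s$ in probability. By (19), $\tau_{\lfloor n\cdot\rfloor}/b_n$ converges in finite-dimensional distributions to an $\alpha$-stable subordinator. This convergence holds jointly with that of $n^{-1/2}S_{\lfloor n\cdot\rfloor}$ to an independent Brownian motion. The subordinator is strictly increasing, so $N_{b_n\cdot}/n$ converges locally uniformly in law to its continuous inverse. Composition gives fractional kinetics.

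Finally, the values of $\tau^\circ$ form a renewal set with increments $H_k$. By the Dynkin–Lamperti theorem [Fe, XIV.3], its last point before $s$, divided by $s$, converges in law to $\mathrm{Beta}(\alpha,1-\alpha)$. The aging formula follows from (19) and the continuity of this law. ∎

**Remark (the initial condition of [FGP]).** If $\varphi$ is non-increasing and $v>0$, the QIP also holds when all chains start at $0$. Indeed, [FGP, Section 3.1] constructs a stationary superadditive array $\mathsf L_{m,n}$, with independent consecutive blocks and $\mathsf L_{0,n}=\tau_n$. The subadditive ergodic theorem, applied to $\mathsf L_{m,n}\wedge K(n-m)$, shows that $(\tau_n/n)\wedge K$ converges a.s. to a constant. Monotone coupling with the stationary environment gives $\limsup\tau_n/n\le1/v$. Taking $K>1/v$ shows that $\tau_n/n$ has a limit in $[1,1/v]$.

## 5. Dynamical conductances: proof of Theorem 4

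Write $\nabla F(x)=F(x+1)-F(x)$ and $\Delta F(x)=\frac12[F(x+1)+F(x-1)]-F(x)$. The generator of $Y$ is the symmetric operator
$$\mathcal L_tF(x)=\tfrac12\big[a(t,x)\nabla F(x)-a(t,x-1)\nabla F(x-1)\big].$$
It satisfies $\nabla\mathcal L_tF=\Delta\big(a(t,\cdot)\nabla F\big)$.

**Duality.** The function $u(t,y)=\sum_{x\ge1}P_x^\omega(Y_t=y)$ is a bounded solution of $\partial_tu=\mathcal L_tu$. So $\nabla u$ solves the forward equation of $X$ with initial value $\delta_0$. By uniqueness, $\nabla u(t,y)=P^\omega(X_t=y)$. Since $\mathbb Eu(t,y)=\mathbb P(Y_t\le y-1)$,
$$X_t\text{ and }Y_t\text{ have the same annealed law.}\tag{21}$$
This settles the case $v=0$.

Reversing time in the environment transposes the transition kernel of $Y$. It therefore only reflects the annealed law of $Y_t$. By (21), the reversed environment has the same $v$.

**A martingale.** Let $v>0$, and let $f$ be the invariant density from Section 2 for the reversed environment. Then $0<\mathbb E[af^2]<\infty$. Put $f(t,x)=f\circ\theta_{t,x}$ and $j(t,x)=a(t,x)f(t,x)$. Equation (2) extends to $h\in L^1$ by continuity. With $h=f$ it gives, a.s. for each $t$,
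$$f(t,x)=f(0,x)-\int_0^t\Delta j(s,x)\,ds .$$
Following [Bi], define $\psi$ by $\psi(0,0)=0$, $\nabla\psi(0,\cdot)=f(0,\cdot)$ and
$$\psi(t,x)=\psi(0,x)-\tfrac12\int_0^t[j(s,x)-j(s,x-1)]\,ds .$$
Almost surely, for a.e. $t$, we have $\nabla\psi(t,\cdot)=f(t,\cdot)$ and $\partial_t\psi+\mathcal L_t\psi=0$. By continuity, $\psi(t,\cdot)$ is non-decreasing for every $t$. The process $\mathcal M_t=\psi(t,Y_t)$ is a local martingale under $P^\omega$, with
$$\langle\mathcal M\rangle_t=\tfrac12\int_0^t\big[(af^2)(s,Y_s)+(af^2)(s,Y_s-1)\big]\,ds .$$

The law $\mathbb P$ is invariant for $\theta_{t,Y_t}\omega$, since the kernel of $Y$ is doubly stochastic. It is ergodic by the argument of Step 3 in Section 2. Hence $\langle\mathcal M\rangle_t/t\to\sigma^2:=\mathbb E[af^2]$ a.s. The part of this limit due to jumps larger than $K$ is $\mathbb E[af^2;f>K]$, which tends to $0$ as $K\to\infty$. This is the Lindeberg condition. The martingale functional central limit theorem [He, Theorem 5.1] gives the QIP for $\mathcal M$, with variance $\sigma^2$.

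**The corrector.** We claim that a.s.
$$\psi(n^2t,\lfloor ny\rfloor)/n\to y\quad\text{locally uniformly in }(t,y)\in[0,\infty)\times\mathbb R.\tag{22}$$
For $t=0$ this follows from Birkhoff's theorem and (6). For $\eta\in C_c^2(\mathbb R)$, summation by parts gives
$$\frac1{n^2}\sum_x\eta\Big(\frac xn\Big)\big[\psi(n^2t,x)-\psi(0,x)\big]=\frac1{2n^2}\int_0^{n^2t}\sum_x\Big[\eta\Big(\frac{x+1}n\Big)-\eta\Big(\frac xn\Big)\Big]j(s,x)\,ds .$$
Since $j\in L^2$, its averages over rectangles with a corner at the origin converge a.s. to $\mathbb Ej$ as both sides tend to infinity (the Dunford–Zygmund theorem, [Kr, Section 6.1]). So the right side tends to $\frac t2\,\mathbb Ej\int\eta'=0$. The convergence is locally uniform in $t$, because the positive and negative parts of the bracket give terms that are monotone in $t$.

Thus (22) holds after integration against any such $\eta$, locally uniformly in $t$. Monotonicity in $y$ upgrades this to (22).

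By (22), monotonicity and the tightness of $\sup_{t\le Kn^2}|\mathcal M_t|/n$, the variables $\sup_{t\le Kn^2}|Y_t|/n$ are tight under $P^\omega$. Applying (22) again gives $\sup_{t\le Kn^2}|Y_t-\mathcal M_t|/n\to0$ in $P^\omega$-probability. So $Y$ satisfies the QIP with variance $\sigma^2$. By (21) and Theorem 1(a), $\sigma^2=v$.

Parts (a) and (b) now follow from Theorem 1 and Theorem 2(b). ∎
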